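# The optimal convergence theorem for absolutely friendly measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pollington and Velani proved a convergence Khintchine theorem for measures on $\mathbb R^d$ that decay near hyperplanes. We replace their exponent by an explicit exponent that uses the decay near affine subspaces of every dimension. We then construct absolutely friendly measures for which the new series gives an exact zero–one law. For Lebesgue measure we recover the convergence part of Khintchine's theorem. For Ahlfors regular measures of dimension $\delta>d^2/(d+1)$, the exponent improves from $\delta-d+1$ to $\delta$, and neither this exponent nor the threshold can be improved. We also improve the Pollington–Velani bounds for Hausdorff measure and dimension.

## 1. Introduction

Throughout, $n=d+1$, the function $\psi:[1,\infty)\to(0,\infty)$ is non-increasing, and

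$$W(\psi)=\{x\in\mathbb R^d:\ |x-p/q|_\infty\le\psi(q)\text{ for infinitely many }(p,q)\in\mathbb Z^d\times\mathbb N\}.$$

We write $W(\tau)$ when $\psi(q)=q^{-\tau}$. The letter $\mu$ denotes a probability measure on $\mathbb R^d$ with compact support $K$. Balls $B(x,r)$ and neighbourhoods $L^{(r)}$ are closed and Euclidean.

For $1\le k\le d$, consider the condition

$$\mu\big(B(x,r)\cap L^{(\varepsilon r)}\big)\le C\varepsilon^{a_k}\mu(B(x,r))\tag{1}$$

for all $x\in K$, $0<r\le1$, $\varepsilon>0$, and all affine subspaces $L$ of dimension $k-1$. By compactness, it is equivalent to require this only for small $r$. If (1) holds for every $k$, with $a_k\ge0$, we say that $\mu$ has **profile** $(a_1,\dots,a_d)$. Thus $a_1$ refers to points and $a_d$ to hyperplanes. We always set $a_n=0$.

The measure is *absolutely $\alpha$-decaying* if it has profile $(\alpha,\dots,\alpha)$ with $\alpha>0$, and *absolutely $\alpha$-friendly* if it is also doubling. It is *$\delta$-regular* if $\mu(B(x,r))\asymp r^\delta$ for $x\in K$ and $r\le 1$.

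### 1.1 Known results

Extending work of Weiss [W] and of Kleinbock, Lindenstrauss and Weiss [KLW], Pollington and Velani [PV] proved that an absolutely $\alpha$-friendly measure satisfies

$$\sum_q q^{\alpha n/d-1}\psi(q)^\alpha<\infty\quad\Longrightarrow\quad\mu(W(\psi))=0.\tag{2}$$

If $\mu$ is also $\delta$-regular, they showed that

$$\dim (K\cap W(\tau))\le\delta-\alpha\Big(1-\frac{n}{d\tau}\Big)\qquad(\tau\ge n/d).\tag{3}$$

Fishman, Simmons and Urbański [FSU] proved that (2) is optimal for $d=1$. For $d\ge2$ it does not recover Khintchine's theorem for Lebesgue measure. Nevertheless, to my knowledge, (2) has remained the best convergence criterion under decay and regularity hypotheses alone. The weaker conclusion of extremality is known for larger classes of measures [KLW, DFSU1].

More is known for measures with additional structure. After work of Khalil–Luethi [KL], and of Yu [Y] and Datta–Jana [DJ] under Fourier-analytic hypotheses, Bénard, He and Zhang [BHZ1, BHZ2] proved the classical Khintchine dichotomy for irreducible self-similar measures. Shao [Sh] extended it to their non-singular $C^{1+\epsilon}$ images. For strongly irreducible self-similar sets with the open set condition, He and Liao [HL] determined $\dim(K\cap W(\tau))$ when $\tau$ is sufficiently close to $n/d$.

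This paper treats the full class of measures in [PV]. Theorem 2 shows that the conclusions known for self-similar measures fail in this class.

### 1.2 New results

For a profile with all $a_k>0$, define

$$\beta=\min_{1\le k\le d}\ \frac{dk}{d+1-k}\,a_k.$$

Let $J$ be the set of indices attaining the minimum, and let $m=|J|$. Put

$$f(\eta)=\eta^\beta\log^{m-1}(e+1/\eta),\qquad \Sigma(\psi)=\sum_{q\ge1}\frac1q\,f\big(q^{n/d}\psi(q)\big).$$

In the generic case $m=1$, this is the series in (2) with $\beta$ in place of $\alpha$. Finally, let

$$\mathcal A(Q,\rho)=\bigcup_{1\le q\le Q}\ \bigcup_{p\in\mathbb Z^d}B(p/q,\rho).$$

**Theorem 1.** Suppose that $\mu$ has profile $(a_1,\dots,a_d)$ with all $a_k>0$. Then

$$\mu(\mathcal A(Q,\rho))\ll f(Q^{n/d}\rho)\qquad(Q\ge1,\ \rho>0),$$

and $\mu(W(\psi))=0$ whenever $\Sigma(\psi)<\infty$.

No doubling assumption is needed. The profile $(\alpha,\dots,\alpha)$ gives back (2). As soon as the exponent $a_1$ at points exceeds $\alpha$, we get $\beta>\alpha$. Lebesgue measure on a cube has $a_k=n-k$, so $\beta=d$ and $m=1$, and $\Sigma(\psi)$ is Khintchine's series.

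**Theorem 2.** Suppose that $a_1\ge\dots\ge a_d>0$ and

$$a_k-a_l<l-k\qquad\text{whenever }k<l\text{ and }l\in J\cup\{n\}.\tag{4}$$

Then there is an absolutely friendly measure $\mu$ with profile $(a_1,\dots,a_d)$ such that, for every non-increasing $\psi$,

$$\mu(W(\psi))=\begin{cases}0&\text{if }\Sigma(\psi)<\infty,\\ 1&\text{if }\Sigma(\psi)=\infty.\end{cases}$$

The hypotheses exclude only boundary cases. Indeed, an exponent valid in one dimension is valid in all lower dimensions. By a covering argument it is also valid one dimension higher, after subtracting $1$. Every profile can therefore be raised to one with $0\le a_k-a_{k+1}\le1$ for $1\le k\le d$, and (4) holds whenever the upper inequalities are strict.

Thus both $\beta$ and the logarithmic factor in Theorem 1 are optimal. The profile $(\alpha,\dots,\alpha)$ with $0<\alpha<1$ also gives, in every dimension, measures for which (2) is exactly sharp. This was considered highly unlikely in [PV] for $d\geq2$.

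**Corollary 3.** Let $d\ge2$.

**(a)** If $\mu$ is $\delta$-regular and absolutely $\alpha$-decaying, then Theorem 1 applies with $\beta=\min\{\delta,\,2d\alpha/(d-1)\}$. Here $m=1$ unless the two numbers are equal.

**(b)** If $d^2/(d+1)<\delta\le d$, then every $\delta$-regular measure satisfies

$$\sum_q q^{\delta n/d-1}\psi(q)^\delta<\infty\quad\Longrightarrow\quad\mu(W(\psi))=0.$$

**(c)** For $d-1<\delta<d$, there is a $\delta$-regular measure with $\mu(W(\psi))=1$ whenever the series in (b) diverges. For $d-1<\delta<d^2/(d+1)$, the implication in (b) fails for some $\delta$-regular measure.

For example, take an arbitrary $\frac32$-regular measure in the plane and $\psi(q)=q^{-3/2}(\log 2q)^{-c}$. Then (2) gives measure zero for $c>2$. Corollary 3 gives measure zero for $c>2/3$, which is best possible.

**Theorem 4.** Let $\mu$ be $\delta$-regular with profile $(a_1,\dots,a_d)$.

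**(a)** If all $a_k>0$, $0<s\le\delta$, and $\sum_j\psi(2^j)^{s-\delta}f\big(2^{jn/d}\psi(2^j)\big)<\infty$, then $\mathcal H^s(K\cap W(\psi))=0$.

**(b)** Suppose that $\gamma_0\in\mathbb R$ and $\gamma>0$ satisfy $\gamma_0+\gamma(1-1/k)\ge\delta-a_k$ for $1\le k\le n$. Then

$$\dim(K\cap W(\tau))\le\gamma_0+\gamma/\tau\qquad(\tau\ge n/d).$$

The choice $\gamma_0=\delta-\beta$, $\gamma=\beta n/d$ gives (3) with $\beta$ in place of $\alpha$. In particular,

$$\dim(K\cap W(\tau))\le\frac{(d+1)\,\delta}{d\,\tau}\qquad\text{if }\delta>\frac{d^2}{d+1}.$$

For a cube this is Jarník's exact value. For the Sierpiński carpet it is less than $2.84/\tau$ for all $\tau\ge3/2$, whereas (3) gives about $1+1.34/\tau$. I do not claim that Theorem 4 is optimal in general.

### 1.3 Method

The simplex lemma in [PV] uses one hyperplane at one scale. We instead follow all successive minima of the associated lattice through all scales, as in the parametric geometry of numbers [SS, DFSU2]. Decay exponents in every dimension were used by Khalil [Kh], with a Margulis function, to study singular vectors on self-similar sets.

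The main new ingredient is Proposition 5. It bounds the joint distribution of the successive minima with no loss in the exponent, by going back to the time at which a gap between two minima opened.

## 2. Norms and covolumes

For $x\in\mathbb R^d$ and $t\ge0$, define a Euclidean norm on $\mathbb R^n=\mathbb R^d\times\mathbb R$ by

$$\|(p,q)\|_{x,t}^2=|qx-p|^2+e^{-2t}q^2.$$

Directly from the definition,

$$\|v\|_{x',t}\le2\|v\|_{x,t}\qquad\text{if }|x-x'|\le e^{-t},\tag{5}$$

$$e^{-(t-s)}\|v\|_{x,s}\le\|v\|_{x,t}\le\|v\|_{x,s}\qquad\text{if }s\le t.\tag{6}$$

Let $V\subset\mathbb R^n$ be a rational subspace of dimension $k$. Let $D_V(x,t)$ be the covolume of $V\cap\mathbb Z^n$ in $V$ for this norm, and put $L_V=\{y:(y,1)\in V\}$.

If $L_V$ is empty, then $V\subset\mathbb R^d\times\{0\}$ and $D_V$ is constant. Otherwise $L_V$ is an affine subspace of dimension $k-1$, and

$$D_V(x,t)=H(V)\big(\operatorname{dist}(x,L_V)^2+e^{-2t}\big)^{1/2}\tag{7}$$

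for a constant $H(V)>0$, with $H(\mathbb R^n)=1$.

To see this, let $y\in L_V$ be the point nearest to $x$, and fix an orthonormal basis $e_1,\dots,e_{k-1}$ of the direction of $L_V$. The vectors $(e_i,0)$ and $(y,1)$ form an orthogonal basis of $V$ for $\|\cdot\|_{x,t}$. Their exterior product does not depend on $y$, and the product of their norms is the square root in (7).

Let $\lambda_1(x,t)\le\dots\le\lambda_n(x,t)$ be the successive minima of $\mathbb Z^n$, and set

$$z_j(x,t)=\lfloor\log\lambda_j(x,t)\rfloor,\qquad z(x,t)=(z_1(x,t),\dots,z_n(x,t)).$$

We have $0\le z_j(x,0)\le d$. By (6), $z_j(x,t)-z_j(x,t+1)\in\{0,1\}$. Minkowski's second theorem gives

$$\sum_{j=1}^n z_j(x,t)=-t+O(1).\tag{8}$$

## 3. The distribution of the successive minima

For an integer $t\ge0$ and $z\in\mathbb Z^n$, let $E(t,z)=\{x\in K:z(x,t)=z\}$.

**Proposition 5.** Let $\mu$ have profile $(a_1,\dots,a_d)$. Suppose that $\theta\ge0$ and $w_1>\dots>w_d>w_n=0$ satisfy

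$$w_k\le k(a_k+\theta)\qquad(1\le k\le d).$$

Put $\Phi(z)=\sum_{k=1}^dw_k(z_{k+1}-z_k)$. Then, uniformly in $t$ and $z$,

$$\mu(E(t,z))\ll e^{\theta t-\Phi(z)}.$$

**Proof.** Put $b_j=w_{j-1}-w_j$ for $2\le j\le n$, and $b=\min_jb_j>0$. Then

$$\Phi(z)=\sum_{j=2}^nb_j(z_j-z_1),\qquad \sum_{j>k}b_j=w_k.$$

Fix $T$. Let $M$ be the maximum of $e^{\Phi(z)-\theta t}\mu(E(t,z))$ over $t\le T$ and all $z$. It is finite, since only finitely many of these sets are non-empty. For $U\ge0$, let $M_k(U)$ be the same maximum restricted to $z_k-z_1\le U$. Then

$$M_1(U)=M,\qquad M_k(U)\le M,\qquad M_n(U)\le e^{w_1U}.$$

Put $G=d+2$. We shall prove that, for $1\le k\le d$,

$$M_k(U)\le M_{k+1}(U+G)+Ce^{w_1U}\sum_{h\ge0}(h+1)^ne^{-bh}M_{k+1}(h+G+3),\tag{9}$$

with $C$ independent of $T$ and $U$.

First we show that (9) implies the proposition. Suppose that $M\le C_kM_k(U_k)$ with $C_k,U_k$ independent of $T$, as is true for $k=1$. Insert (9), and use $M_{k+1}\le M$ in the terms with $h>h_0$. For a large $h_0$ independent of $T$, these terms contribute at most $M/2$. Absorbing them gives $M\le C_{k+1}M_{k+1}(U_{k+1})$, again with constants independent of $T$. By induction $M\le C_ne^{w_1U_n}$, as required.

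To prove (9), fix a non-empty $E(t,z)$ with $t\le T$ and $z_k-z_1\le U$. If $z_{k+1}-z_k\le G$, the first term of (9) suffices. So assume that $z_{k+1}-z_k>G$.

*Step 1: the time at which the gap opened.* For $x\in E(t,z)$, let $s$ be the least non-negative integer such that

$$z_{k+1}(x,s')-z_k(x,s')>G\qquad\text{for all integers }s'\in[s,t].$$

Put $y=z(x,s)$. All gaps at time $0$ are at most $d$, so $s\ge1$. By minimality, $y_{k+1}-y_k\le G+1$. Also $y_j\ge z_j$ for all $j$.

Partition $E(t,z)$ into sets $F(s,y)$ according to these data, and write

$$u=y_k-y_1,\qquad\Delta=\sum_{j\le k}(y_j-z_j),\qquad\Delta'=\sum_{j>k}(y_j-z_j).$$

By (8),

$$t-s=\Delta+\Delta'+O(1).\tag{10}$$

*Step 2: the measure of $F(s,y)$.* Let $x\in F(s,y)$ and let $s'\in[s,t]$ be an integer. Then $\lambda_{k+1}(x,s')>4\lambda_k(x,s')$. Hence the integer vectors of norm at most $\lambda_k(x,s')$ span a $k$-dimensional subspace $V(x,s')$, and this subspace contains every integer vector of norm at most $4\lambda_k(x,s')$.

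If $s'<t$, a vector of norm at most $\lambda_k(x,s')$ at time $s'$ has norm at most $e\lambda_k(x,s'+1)$ at time $s'+1$, by (6). So $V(x,s')$ is independent of $s'$. Call it $V(x)$.

Similarly, let $x,x'\in F(s,y)$ with $|x-x'|\le e^{-s}$. By (5), $\|v\|_{x,s}\le\lambda_k(x,s)$ implies $\|v\|_{x',s}\le4\lambda_k(x',s)$. Therefore $V(x)=V(x')$.

At the times $s$ and $t$, the successive minima of $V(x)\cap\mathbb Z^n$ are the first $k$ minima of $\mathbb Z^n$. Minkowski's second theorem gives

$$D_{V(x)}(x,t)\le C'e^{-\Delta}D_{V(x)}(x,s),$$

where $C'$ depends only on $d$. If $C'e^{-\Delta}\le\frac12$, it follows that $L_{V(x)}$ is non-empty and, by (7), that

$$\operatorname{dist}(x,L_{V(x)})\le2C'e^{-\Delta}e^{-s}.\tag{11}$$

Choose a maximal $e^{-s}$-separated set $\{x_i\}\subset F(s,y)$. The balls $B_i=B(x_i,e^{-s})$ cover $F(s,y)$ and have bounded overlap. Since $V(x)=V(x_i)$ on $F(s,y)\cap B_i$, (1) and (11) give

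$$\mu(F(s,y)\cap B_i)\ll e^{-a_k\Delta}\mu(B_i).$$

This bound is trivially true when $C'e^{-\Delta}>\frac12$.

By (5), every point of $K\cap B_i$ lies in some $E(s,y')$ with $|y'-y|_\infty\le1$. Such a vector satisfies $y'_{k+1}-y'_1\le u+G+3$ and $\Phi(y')=\Phi(y)+O(1)$. Summing over $i$, we get

$$\mu(F(s,y))\ll e^{-a_k\Delta+\theta s-\Phi(y)}M_{k+1}(u+G+3).\tag{12}$$

*Step 3: comparison of $\Phi(y)$ and $\Phi(z)$.* We have

$$k(y_1-z_1)\le\sum_{j\le k}(y_j-z_1)\le\Delta+kU.$$

Consequently,

$$\begin{aligned}
\Phi(y)&\ge bu+\sum_{j>k}b_j\big[(y_j-z_j)+(z_j-z_1)-(y_1-z_1)\big]\\
&\ge bu+b\Delta'+\big[\Phi(z)-(w_1-w_k)U\big]-w_k(\Delta/k+U)\\
&=\Phi(z)+b(u+\Delta')-w_1U-w_k\Delta/k.
\end{aligned}$$

Put $h=u+\Delta'$. Using (10), (12) and $w_k/k\le a_k+\theta$, we obtain

$$e^{\Phi(z)-\theta t}\mu(F(s,y))\ll e^{w_1U}e^{-bh}M_{k+1}(h+G+3).$$

For given $h$ there are $O((h+1)^n)$ possible pairs $(s,y)$. Indeed, $y_j\in[z_j,z_j+h]$ for $j>k$, and $y_j\in[y_{k+1}-h-G-1,\,y_{k+1}]$ for $j\le k$, while (8) determines $s$ from $y$ up to $O(1)$. Summing over $(s,y)$ proves (9). ∎

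## 4. The upper bounds

**Proposition 6.** Let $\mu$ have profile $(a_1,\dots,a_d)$. Suppose that $\xi>0$ and $\theta\ge0$ satisfy $\xi(n-k)\le k(a_k+\theta)$ for $1\le k\le d$. Let $I\subset\{1,\dots,d\}$ be a non-empty set containing every $k$ for which equality holds. Then for $Q\ge1$, $0<\rho\le1$ and $\eta=Q^{n/d}\rho$,

$$\mu(\mathcal A(Q,\rho))\ll\rho^{-\theta}\eta^{d\xi}\log^{|I|-1}(e+1/\eta).$$

**Proof.** We may assume that $\eta\le1$. Let $t=\lfloor\log(1/\rho)\rfloor$. For a non-empty $E(t,z)$, put

$$g_k=z_{k+1}-z_k\ge0,\qquad S=\sum_{k=1}^d(n-k)g_k.$$

By (8), $nz_1+S=-t+O(1)$. In particular, the gaps $g_k$ determine $z$ up to $O(1)$ choices.

If $x\in\mathcal A(Q,\rho)$, then $\lambda_1(x,t)\le2Qe^{-t}$. So $z=z(x,t)$ satisfies

$$S\ge dt-n\log Q-O(1)=d\log(1/\eta)-O(1).$$

For a small $\epsilon\in(0,\xi)$, Proposition 5 applies with $w_k=\xi(n-k)+\epsilon\mathbf 1_{k\notin I}$ for $k\le d$. It gives

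$$\mu(E(t,z))\ll\rho^{-\theta}\exp\Big(-\xi S-\epsilon\sum_{k\notin I}g_k\Big).$$

Given $S$ and $(g_k)_{k\notin I}$, there are at most $(S+1)^{|I|-1}$ choices of $(g_k)_{k\in I}$. The sum over $(g_k)_{k\notin I}$ converges. Summing $(S+1)^{|I|-1}e^{-\xi S}$ over the permitted $S\ge0$ finishes the proof. ∎

Write $\eta_\psi(q)=q^{n/d}\psi(q)$. For fixed $b>1$, monotonicity gives $\eta_\psi(q)\ll\eta_\psi(q')$ when $q'\le q\le bq'$. Also, $\eta\ll\eta'$ implies $f(\eta)\ll f(\eta')$. Hence

$$\Sigma(\psi)<\infty\iff\sum_jf(\eta_\psi(b^j))<\infty.\tag{13}$$

**Proof of Theorem 1.** Apply Proposition 6 with $\theta=0$, $\xi=\beta/d$ and $I=J$. This gives the first assertion, which is trivial for $\rho>1$. Moreover,

$$W(\psi)\subset\limsup_{j\to\infty}\mathcal A\big(2^{j+1},\sqrt d\,\psi(2^j)\big).\tag{14}$$

The second assertion follows from (13) and the Borel–Cantelli lemma. ∎

**Proof of Corollary 3(a),(b).** For (a), use the profile $(\delta,\alpha,\dots,\alpha)$.

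For (b), let $\dim L=k-1$ and $\varepsilon\le1$. The set $K\cap B(x,r)\cap L^{(\varepsilon r)}$ is covered by $O(\varepsilon^{1-k})$ balls of radius $\varepsilon r$ centred in $K$. So $\mu$ has profile $a_k=\delta-k+1>0$. For this profile,

$$\frac{dk}{n-k}a_k-\delta=\frac{(k-1)(n\delta-dk)}{n-k}.$$

This vanishes for $k=1$, and it is positive for $2\le k\le d$ when $\delta>d^2/n$. Hence $\beta=\delta$ and $m=1$. ∎

**Proof of Theorem 4.** For $\rho\le\frac12$, take a maximal $\rho$-separated subset of $K\cap\mathcal A(Q,\rho)$. The balls of radius $\rho/3$ about its points are disjoint and lie in $\mathcal A(Q,2\rho)$. Thus $K\cap\mathcal A(Q,\rho)$ is covered by

$$O\big(\rho^{-\delta}\mu(\mathcal A(Q,2\rho))\big)$$

balls of radius $\rho$. In (a), the hypothesis forces $\psi\to0$, and the conclusion follows from Theorem 1 and (14).

For (b), put $\xi=\gamma/n$ and $\theta=\gamma_0+d\xi-\delta$. The hypothesis for $k=n$ says that $\theta\ge0$. For $k\le d$ it says that $\xi(n-k)\le k(a_k+\theta)$. By Proposition 6, when $\rho\asymp Q^{-\tau}$ the number of balls is

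$$O\big(\rho^{-\gamma_0}Q^\gamma(\log 2Q)^{d-1}\big).$$

By (14), $\mathcal H^s(K\cap W(\tau))=0$ for all $s>\gamma_0+\gamma/\tau$. ∎

## 5. Proof of Theorem 2

We construct a random nested sequence of balls of radii $R^{-s}$, where $R\ge84^n$ is a large constant. The centres follow a decreasing chain of rational affine subspaces for a random time. They then move in the whole space for long enough to restore the initial situation, and the process repeats.

### 5.1 Two lemmas on lattices

For a ball $B=B(c,r)$ with $r\le1$, write $\|v\|_B=\|v\|_{c,\log(1/r)}$. By (5) and (6),

$$\|v\|_{B'}\ge\frac{\|v\|_B}{2R}\qquad\text{if }B'=B(c',r/R)\text{ with }c'\in B.\tag{15}$$

A *pair* $(B,V)$ consists of such a ball and a rational subspace $V$ with $c\in L_V$. With $k=\dim V$, set

$$\omega(B,V)=(H(V)r)^{1/k},\qquad\sigma(B,V)=\frac{\min\{\|v\|_B:0\ne v\in V\cap\mathbb Z^n\}}{\omega(B,V)}.$$

By (7), $\omega^k$ is the covolume of $V\cap\mathbb Z^n$. The first lemma below is a standard consequence of Minkowski's theorem; compare [BdS, Lemma 4]. The second is a form of Schmidt's strategy for badly approximable vectors [Sch].

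**Lemma 7.** Let $(B,V)$ be a pair and let $y\in L_V\cap B$. There are $k$ linearly independent vectors $(p,q)\in V\cap\mathbb Z^n$ satisfying

$$q>0,\qquad|y-p/q|\le r/100,\qquad\|(p,q)\|_B\ll_d\sigma^{1-k}\omega.$$

**Proof.** By Minkowski's second theorem, there are independent $v_1,\dots,v_k\in V\cap\mathbb Z^n$ of norm at most some $\lambda\ll_d\sigma^{1-k}\omega$. Put $Y=1000(k+1)\lambda/r$, and choose $v_0\in V\cap\mathbb Z^n$ within $k\lambda$ of $(Yy,Y)\in V$.

The vectors $v_0,v_0+v_1,\dots,v_0+v_k$ span $V$. Each has the form $(p,q)=(Yy,Y)+v'$ with $\|v'\|_B\le Yr/1000$. Hence $q\ge Y/2$, $|qy-p|\le Yr/500$, and $\|(p,q)\|_B\le3Yr$. Choose $k$ independent vectors among them. ∎

**Lemma 8.** For each pair $(B,V)$ there is $y\in L_V\cap B(c,r/10)$ such that

$$\sigma\big(B(c',r/R),V\big)\ge2\min\{\sigma(B,V),1/R\}\qquad\text{for all }c'\in L_V\cap B(y,r/20).$$

**Proof.** By Hadamard's inequality, the vectors of $V\cap\mathbb Z^n$ with $\|v\|_B<\omega$ span a proper subspace $U$ of $V$. So $L_U$ is empty or a proper affine subspace of $L_V$. Choose $y\in L_V\cap B(c,r/10)$ at distance at least $r/10$ from $L_U$. Let $c'$ be as in the statement and let $B'=B(c',r/R)$.

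Every $v=(p,q)\in U$ satisfies $|qc'-p|\ge|q|r/20$, since $p/q\in L_U$ when $q\ne0$. Hence

$$\|v\|_B\le2\|v\|_{B(c',r)}\le42|qc'-p|\le42\|v\|_{B'}.$$

Integer vectors in $V\setminus U$ satisfy $\|v\|_{B'}\ge\omega/(2R)$, by (15). Since $\omega(B',V)=R^{-1/k}\omega$, we get

$$\sigma(B',V)\ge\frac{R^{1/k}}{42}\min\{\sigma(B,V),1/R\}.$$

The lemma follows because $R^{1/k}\ge84$. ∎

### 5.2 The construction

Write $J=\{k_1>\dots>k_m\}$ and $\pi_i=R^{-a_{k_i}}$. The numbers

$$a_{k_i}=\beta\,\frac{n-k_i}{dk_i}\tag{16}$$

are distinct. Fix an integer $A$ with $2^A\ge(2R)^n$.

Let $N=(N_1,\dots,N_m)$ have independent coordinates, with $\mathbb P(N_i=j)=(1-\pi_i)\pi_i^{j-1}$ for $j\ge1$. Put $|N|=\sum_i N_i$. The associated *block* is the word

$$k_1^{N_1}k_2^{N_2}\cdots k_m^{N_m}\,n^{A|N|+1},$$

where exponents denote repetition of a letter. Concatenate independent blocks to form an infinite word $\kappa_1\kappa_2\cdots$. Whatever the earlier letters are, a letter $k_i$ is followed by another $k_i$ with probability $\pi_i$.

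We define pairs $(B_s,V_s)$, where $B_s$ has radius $R^{-s}$ and $\dim V_s=\kappa_s$. Start with $B_0=B(0,1)$ and $V_0=\mathbb R^n$. Given the current pair $(B(c,r),V)$ and the next letter $l$, choose a subspace $V'$ and a point $y\in L_{V'}$ by a fixed deterministic rule, as follows.

- **Stay** ($l=\dim V$). Put $V'=V$, and take $y$ from Lemma 8.
- **Descend** ($l<\dim V$). Apply Lemma 7 at a point of $L_V$ at distance $r/2$ from $c$. Let $V'$ be the span of $l$ of the resulting vectors, and let $y=p/q$ for one of these $l$ vectors.
- **Release** ($l=n>\dim V$). Put $V'=\mathbb R^n$, and take any $y$ with $|y-c|=r/2$.

Fix a maximal $4r/R$-separated subset $\Gamma$ of $L_{V'}\cap B(y,r/20)$. Choose $c'\in\Gamma$ uniformly, using fresh randomness. The next pair is $(B(c',r/R),V')$.

By comparing volumes,

$$|\Gamma|\ge(R/80)^{l-1},\qquad|\Gamma\cap L^{(2r/R)}|\ll_dR^{k-1}\quad\text{if }\dim L=k-1.\tag{17}$$

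The balls are nested. Let $x$ be their common point, and let $\mu$ be the law of $x$. We also write $B_s(x)$ for the ball of level $s$ containing $x\in K$.

After any history, at most two letters can come next. If there are two, one of them is a stay. A stay has $|c'-c|\le0.15r$, while the other moves have $0.44r\le|c'-c|\le0.56r$. Thus distinct histories of length $s$ give balls at mutual distance at least $2R^{-s}$.

The conditional probability of each possible next ball is bounded below by a positive constant. Hence, for $x\in K$ and $R^{-s-1}<r\le R^{-s}$,

$$K\cap B_{s+2}(x)\subset K\cap B(x,r)\subset B_s(x),\qquad\mu(B(x,r))\asymp\mu(B_s(x)).\tag{18}$$

In particular, $\mu$ is doubling.

### 5.3 The measure has the required profile

Fix $k\le d$ and an affine subspace $L$ of dimension $k-1$. By (18), it suffices to prove that

$$\mathbb P\big(x\in L^{(R^{-s-u})}\mid B_s\big)\ll R^{-a_ku}\tag{19}$$

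uniformly in $L$ and in the integers $s,u\ge0$.

On this event, the centre of $B_j$ is within $2R^{-j}$ of $L$ for every $s<j\le s+u$. Condition on the whole word and on the earlier balls. By (17), the condition at step $j$ then has probability at most $\min\{1,C_0R^{k-\kappa_j}\}$, where $C_0\ge1$ depends only on $d$. Put

$$\chi(l)=R^{a_k}\min\{1,C_0R^{k-l}\}.$$

It is therefore enough to show that

$$\mathbb E\Big(\prod_{j=s+1}^{s+u}\chi(\kappa_j)\ \Big|\ \kappa_1,\dots,\kappa_s\Big)\ll1.\tag{20}$$

Set $\vartheta_i=\pi_i\chi(k_i)$ for $i\le m$, and $\vartheta_{m+1}=\chi(n)$. By (4), we may fix $R$ so large that, for every $k\le d$,

$$\vartheta_{m+1}\le\tfrac14,\qquad\vartheta_i\le\tfrac14\quad\text{if }k_i>k.$$

If $k_i\le k$, then $\vartheta_i=R^{a_k-a_{k_i}}\le1$. By (16), at most one of the $\vartheta_i$ equals $1$. Consequently,

$$\sup_{v\ge0}\ \sum_{\substack{e_1+\dots+e_{m+1}=v\\ e_i\ge0}}\ \prod_{i=1}^{m+1}\vartheta_i^{e_i}<\infty.\tag{21}$$

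Next, the product of $\chi$ over a final segment of a block is at most $2^{-\text{length}}$. Indeed, suppose that the segment has $j$ letters different from $n$ and $j'$ letters equal to $n$. Then $j'\ge Aj$. Since (4) gives $\chi\le R^d$, the product is at most

$$R^{dj}4^{-j'}\le2^{-j'}(R^d2^{-A})^j\le2^{-j'-j}.$$

Split the word $\kappa_{s+1}\cdots\kappa_{s+u}$ after the last letter in it that ends a block. Let $\nu$ be the length of the first part, with $\nu=0$ if no block ends there. The first part consists of a final segment and whole blocks, so it contributes at most $2^{-\nu}$ to the product.

The second part has the form $k_1^{e_1}\cdots k_m^{e_m}n^{e_{m+1}}$ with $e_i\ge0$. Whatever the past, a prescribed word of this form occurs next with probability at most $\prod_{i\le m}\pi_i^{e_i-1}$. So the left side of (20) is at most

$$\Big(\prod_{i=1}^m\pi_i^{-1}\Big)\sum_{\nu=0}^u2^{-\nu}\sum_{e_1+\dots+e_{m+1}=u-\nu}\ \prod_{i=1}^{m+1}\vartheta_i^{e_i}.$$

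This is bounded, by (21). Thus (19) holds, and $\mu$ is absolutely friendly with the required profile.

### 5.4 Each block produces a rational approximation

From now on, constants may depend on $R$.

We claim that $\sigma(B_s,\mathbb R^n)\ge1/R$ whenever a block starts at level $s$, that is, whenever $\kappa_{s+1}$ is the first letter of a block. This is true for $s=0$. By (15), each step decreases $\sigma(\cdot,\mathbb R^n)$ by a factor of at most $2R$. So the first $|N|+1$ steps of a block decrease it by a factor of at most $(2R)^{2|N|}$. The remaining $A|N|$ steps are stays with $V=\mathbb R^n$. Since $2^A\ge(2R)^2$, Lemma 8 shows that they restore the bound $1/R$. The claim follows by induction.

Consider a block with parameter $N$ starting at level $s$. Initially $\omega=R^{-s/n}$ and $\sigma\ge1/R$. We follow these quantities for the current pair through the first $|N|$ steps.

A stay in dimension $l$ multiplies $\omega$ by $R^{-1/l}$ and does not decrease $\min\{\sigma,1/R\}$.

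Consider a descent from $(B,V)$ to $(B',V')$, with $\dim V'=l$ and $\sigma(B,V)\gg1$. By (7), Lemma 7 and Hadamard's inequality, $H(V')r\ll\omega(B,V)^l$. Hence $\omega(B',V')\ll R^{-1/l}\omega(B,V)$. Since $V'\subset V$, (15) then gives $\sigma(B',V')\gg1$.

There are only $m$ descents in the block. So at level $s+|N|$ we have, uniformly,

$$\sigma\gg1,\qquad\omega\ll R^{-s/n-\sum_iN_i/k_i}.$$

Apply Lemma 7 at the centre of this ball, and use $qr\le\|(p,q)\|_B$. We obtain a rational point with

$$|x-p/q|\le2R^{-s-|N|},\qquad1\le q\le Q(s,N):=C_1R^{sd/n+\sum_iN_i(1-1/k_i)},\tag{22}$$

where $C_1\ge1$ is a constant.

Call $(s,N)$ *good* if $2R^{-s-|N|}\le\psi(Q(s,N))$. A good block gives a solution of $|x-p/q|\le\psi(q)$. If infinitely many blocks are good, then either there are infinitely many distinct solutions or $x$ is rational. In both cases $x\in W(\psi)$.

### 5.5 Infinitely many blocks are good

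Assume that $\Sigma(\psi)=\infty$, and put $P_s=\mathbb P((s,N)\text{ is good})$. We first show that

$$\sum_sP_s=\infty.\tag{23}$$

Let $\zeta(N)=\prod_i\pi_i^{N_i/\beta}$. By (16), $\frac nd(1-1/k_i)-1=-a_{k_i}/\beta$. Therefore

$$R^{-s-|N|}=\zeta(N)\big(C_1/Q(s,N)\big)^{n/d}.\tag{24}$$

Each value of $N$ has probability comparable to $\zeta(N)^\beta$. Also $-\log\zeta(N)=\sum_ic_iN_i$ with constants $c_i>0$. For $h\ge0$, there are $\gg(1+h)^{m-1}$ values of $N$ with $h\le\sum_i c_iN_i\le h+O(1)$. To find them, choose $N_i\in[1,\,1+h/(mc_i)]$ freely for $i<m$, and take the least $N_m\ge1$ that makes the sum at least $h$. It follows that

$$\mathbb P(\zeta(N)\le\eta)\gg\min\{1,f(\eta)\}\qquad(\eta>0).\tag{25}$$

Put $Q_j=R^{jd/n}$ and fix $N$. For all but $O(|N|)$ indices $j\ge1$ we have $Q_j\ge Q(0,N)$. For each such $j$, there is exactly one $s\ge0$ with $Q_{j-1}<Q(s,N)\le Q_j$. Different $j$ give different $s$.

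By (24) and the monotonicity of $\psi$, this $(s,N)$ is good provided that

$$\zeta(N)\le c_0\,\eta_\psi(Q_j),\qquad\text{where } c_0=(2RC_1^{n/d})^{-1}.$$

Taking expectations over $N$ gives

$$\sum_sP_s\ge\sum_{j\ge1}\mathbb P\big(\zeta(N)\le c_0\,\eta_\psi(Q_j)\big)-O(\mathbb E|N|).$$

Now (13) and (25) prove (23).

Let $0=S_0<S_1<\cdots$ be the levels at which blocks start. Given the earlier blocks, the block starting at $S_i$ is good with probability $P_{S_i}$. By Lévy's conditional Borel–Cantelli lemma, it suffices to prove that $\sum_iP_{S_i}=\infty$ almost surely.

The block lengths are independent and identically distributed, with finite mean. They take all the values $(A+1)j+1$ with $j\ge m$, and these have greatest common divisor $1$. The discrete renewal theorem gives

$$\mathbb P(s\in\{S_i\})\longrightarrow1/\mathbb ES_1>0.$$

By (23), the random variables

$$Y_T=\frac{\sum_{i:\,S_i\le T}P_{S_i}}{\sum_{s\le T}P_s}\in[0,1]$$

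therefore satisfy $\mathbb EY_T\to1/\mathbb ES_1$. If $\sum_iP_{S_i}$ were almost surely finite, dominated convergence would give $\mathbb EY_T\to0$. So the sum is infinite with positive probability.

This event is invariant under finite permutations of the blocks. By the Hewitt–Savage zero–one law it has probability one. Hence $\mu(W(\psi))=1$.

The convergence case follows from Theorem 1 and §5.3. This proves Theorem 2. ∎

## 6. Regular examples: proof of Corollary 3(c)

Fix $d-1<\delta<d$ and $k\in\{1,d\}$. For a large integer $D$, put

$$R=2^{D/\delta},\qquad Z=\lceil(R/80)^{k-1}\rceil.$$

Then $Z<2^D$ and $2^{D+1}\le(R/80)^d$. Define $a>0$ by $R^{-a}=Z2^{-D}$.

Run the construction of §5.2 with $m=1$, $k_1=k$ and $\pi_1=R^{-a}$. Note that $A\ge D$. This time, choose each centre uniformly from a subset of $\Gamma$ of the size shown below. Such subsets exist by (17).

| Step | Size of subset | Conditional probability of each resulting ball |
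|---|---|---|
| descent | $1$ | $1$ |
| stay in dimension $k$ | $Z$ | $2^{-D}$ |
| release | $2^D-Z$ | $2^{-D}$ |
| first $D$ stays after a release | $2^{D+1}$ | $2^{-D-1}$ |
| other stays in dimension $n$ | $2^D$ | $2^{-D}$ |

The table gives $R^{-\delta s}\le\mu(B_s)\le2^DR^{-\delta s}$. By (18), $\mu$ is $\delta$-regular.

Sections 5.4 and 5.5 hold for any choice of centres in the sets $\Gamma$. They give $\mu(W(\psi))=1$ whenever

$$\sum_qq^{\beta'n/d-1}\psi(q)^{\beta'}=\infty,\qquad\text{where }\beta'=\frac{dk}{n-k}\,a.$$

For $k=1$ we have $Z=1$ and $\beta'=a=\delta$. This proves the first assertion.

For $k=d$ we have $\beta'\to d^2(\delta-d+1)$ as $D\to\infty$. This limit is less than $\delta$ when $\delta<d^2/(d+1)$. Choose $D$ with $\beta'<\delta$, and let

$$\psi(q)=q^{-n/d}(\log2q)^{-1/\beta'}.$$

Then $\mu(W(\psi))=1$, although the series in Corollary 3(b) converges. ∎
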